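\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Pro}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Porosity and rescaled graphs]{Porosity, rescaled graphs and differentiability of Lipschitz maps on stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnani, Pinamonti and Speight proved that the directional derivatives of a Lipschitz map from a subset of a stratified group into a Banach homogeneous group respect products and dilations outside a $\sigma$-porous set. We give a short proof in which a countable base and continuity of multiplication replace all the estimates on the group law. The domain may be any set. We also give short proofs of their pointwise criterion for differentiability and of the almost everywhere differentiability theorem of Magnani and Rajala.
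\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a theorem of Pansu \cite{Pan89}, Lipschitz maps between stratified groups are differentiable almost everywhere, and their differentials are group homomorphisms commuting with dilations. Magnani and Rajala \cite{MR14} allowed the target to be a Banach homogeneous group. This class contains all stratified groups and all Banach spaces. Throughout, $\G$ is a stratified group and $\M$ is a Banach homogeneous group; the definitions are recalled in Section~\ref{prelim}.

\begin{Teo}[\cite{MR14}]\label{thm:ae}
If the first layer of $\M$ has the Radon--Nikodym property, then every Lipschitz map from a measurable set $A\subset\G$ into $\M$ is differentiable at almost every point of $A$.
\end{Teo}

The central step in such a theorem is to pass from derivatives in two directions to the derivative in the direction of their product. Preiss and Zaj\'\i\v{c}ek \cite{PZ01} showed that, on a separable Banach space, this step can fail only on a $\sigma$-porous set. Ioffe \cite{Iof10} and Zaj\'\i\v{c}ek \cite{Zaj14} treated maps on such spaces which need not be Lipschitz. Pinamonti and Speight \cite{PS17} found an analogue for real valued functions on stratified groups. In these groups, being $\sigma$-porous implies being both null and meagre; see \cite{Zaj05} for background on porosity.

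The result for noncommutative targets is due to Magnani, Pinamonti and Speight \cite[Theorem 1.2]{MPS20}, and our purpose is to simplify its proof. In the statement, $\partial^+f$ is the one-sided directional derivative (Definition~\ref{def:der}) and $\delta_a$ is the dilation by $a$.

\begin{Teo}\label{thm:main}
Let $A\subset\G$ and let $f\colon A\to\M$ be Lipschitz. There is a $\sigma$-porous set $P\subset\G$ with the following property. If $x\in A\setminus P$ and $f$ has derivatives at $x$ in the directions $\zeta,\eta\in\G$, then for all $a,b>0$ it has a derivative at $x$ in the direction $\delta_a\zeta\,\delta_b\eta$, and
\[
\partial^+f(x,\delta_a\zeta\,\delta_b\eta)=\delta_a\partial^+f(x,\zeta)\;\delta_b\partial^+f(x,\eta).
\]
\end{Teo}

In \cite{MPS20} it is also assumed that $A$ is measurable and that $x$ is a density point of $A$. The proof there introduces a six-parameter family of sets on which the product formula fails by an explicit amount. It shows that these sets are porous, and an approximation argument shows that countably many of them cover the exceptional points. It rests on two further results: a H\"older estimate for products, derived from Dynkin's formula and used in both groups \cite[Lemma 3.1 and Section 5.2]{MPS20}, and the construction of a separable Banach homogeneous subgroup containing $f(A)$ \cite[Section 5.1]{MPS20}.

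The proof below needs none of these steps, because it never measures the failure of the formula. For \emph{any} set $E$, the points of $E$ from which some direction cannot be followed within $E$ form a $\sigma$-porous set; this is immediate from the definition. We take for $E$ the set of points at which all sufficiently fine rescalings of the graph of $f$ meet a given open set $U\subset\G\times\M$, and let $U$ run through a countable family. Moving the base point translates the rescaled graph, so continuity of multiplication finishes the proof.

The ingredients have well known precedents. Following the first direction to a point with uniform behavior in the second is Pansu's idea \cite[Proposition 3.2]{Pan89}; it is usually carried out with Egorov's theorem and density points, as in \cite{MR14}. The use of countable decompositions and porosity in their place comes from \cite{PZ01} and underlies \cite{PS17,MPS20}. The link between nonporosity and following a direction is recorded in \cite[Section 2]{Zaj14}. Reading derivatives from limits of rescaled graphs is standard in set-valued analysis \cite{AF90}, and moving the base point of a blow-up is familiar from tangent measures \cite{Pre87,Mat05}. Our contribution is to combine these ideas so that no estimate remains.

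We also reprove the second result of that paper \cite[Theorem 1.3]{MPS20}. Here we only put the usual compactness argument into sequential form.

\begin{Teo}\label{thm:point}
Let $f\colon A\to\M$ be Lipschitz on a measurable set $A\subset\G$, and let $x\in A$ be a density point of $A$. Then $f$ is differentiable at $x$ exactly when $\partial^+f(x,\cdot)$ is defined on all of $\G$ and is a homogeneous homomorphism.
\end{Teo}

As in \cite{MPS20}, these two theorems reduce Theorem~\ref{thm:ae} to the almost everywhere existence of horizontal derivatives. For this, \cite{MPS20} quotes the differentiability of Lipschitz curves in $\M$ from \cite[Theorem 3.1]{MR14}. We include a direct argument instead, so all three theorems are proved from the basic structure of the groups.

Section~\ref{prelim} fixes notation and records the immediate consequences of the definitions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:point} and~\ref{thm:ae} in Section~\ref{sec:diff}. Section~\ref{sec:app} deals with horizontal derivatives and is used only for Theorem~\ref{thm:ae}.

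\section{Preliminaries}\label{prelim}

\subsection{Banach homogeneous groups and stratified groups}

A \emph{Banach homogeneous group} is a Banach space $(\M,|\cdot|)$ with a continuous Lie bracket and a decomposition $\M=H_1\oplus\cdots\oplus H_\nu$ into closed subspaces such that $[H_i,H_j]\subset H_{i+j}$, where $H_k=\{0\}$ for $k>\nu$. Its product is the finite Baker--Campbell--Hausdorff sum
\[
yz=y+z+\tfrac12[y,z]+\cdots,
\]
with identity $0$ and inverse $y^{-1}=-y$. Let $\pi_i$ be the projection onto $H_i$. The \emph{dilations} $\delta_r=\sum_i r^i\pi_i$, $r>0$, are group automorphisms. As in \cite{MR14,MPS20}, the distance on $\M$ is
\[
\rho(y,z)=\|y^{-1}z\|,\qquad \|y\|=\max_{1\le i\le\nu}\sigma_i|\pi_iy|^{1/i},
\]
where $\sigma_1=1$ and the constants $\sigma_i>0$ are chosen so that $\|yz\|\le\|y\|+\|z\|$. This distance is \emph{homogeneous}: left translations preserve it and $\delta_r$ multiplies it by $r$.

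The product is a continuous polynomial on a Banach space. Hence the conditions $\rho(y,y_j)\to0$, $|y^{-1}y_j|\to0$ and $|y_j-y|\to0$ are equivalent. Thus $\rho$ induces the norm topology, and the maps $(y,z)\mapsto yz$ and $(r,y)\mapsto\delta_ry$ are continuous.

A \emph{stratified group} $\G$ is a finite dimensional Banach homogeneous group whose first layer, denoted $V_1$, generates it as a Lie algebra. We fix a homogeneous distance $d$ on $\G$, write $d(u)=d(u,0)$, and denote open balls by $B(x,r)$. The distance $d$ induces the usual topology, so $\G$ is separable.

For Theorems~\ref{thm:ae} and~\ref{thm:point} we need a few more standard facts; see \cite{FS82,LD24}. Closed balls in $\G$ are compact. Lebesgue measure $\mu$ is invariant under left and right translations, and $\mu(B(x,r))=r^Q\mu(B(0,1))$ for some $Q>0$. For measurable $A$, let $D(A)$ be the set of \emph{density points} of $A$, that is, of points $x$ with $\mu(B(x,r)\setminus A)=o(r^Q)$ as $r\downarrow0$. Then $\mu(A\setminus D(A))=0$ \cite[Theorem 1.8]{Hei01}. Finally, there are $v_1,\dots,v_N\in V_1$ such that
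\begin{equation}\label{eq:span}
B(0,1)\subset\{(t_1v_1)\cdots(t_Nv_N):0\le t_i\le1\};
\end{equation}
see \cite[Lemma 4.9]{Mag13}. Note that $tv=\delta_tv$ for $v\in V_1$ and $t>0$.

\subsection{Rescalings and derivatives}

From now on $A\subset\G$ and $f\colon A\to\M$ is $L$-Lipschitz. For $x\in A$ and $t>0$ put
\[
A_{x,t}=\{u\in\G:x\delta_tu\in A\},\qquad
f_{x,t}(u)=\delta_{1/t}\big(f(x)^{-1}f(x\delta_tu)\big).
\]
Since both distances are homogeneous, $f_{x,t}\colon A_{x,t}\to\M$ is again $L$-Lipschitz. Its graph is denoted by $\Gamma_{x,t}\subset\G\times\M$.

\begin{Def}\label{def:der}
A family $(u_t)_{t>0}$ in $\G$ \emph{approximates $\zeta\in\G$ in a set $E\subset\G$ at $x$} if $x\delta_tu_t\in E$ for all $t$ and $u_t\to\zeta$ as $t\downarrow0$. If $x\in A$ and $(u_t)$ approximates $\zeta$ in $A$ at $x$, the \emph{derivative of $f$ at $x$ in the direction $\zeta$} is
\[
\partial^+f(x,\zeta)=\lim_{t\downarrow0}f_{x,t}(u_t),
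\]
provided that the limit exists.
\end{Def}

As the maps $f_{x,t}$ are $L$-Lipschitz, neither the existence nor the value of the limit depends on the approximating family. So this is the notion of \cite[Definitions 2.6 and 2.9]{MPS20}, where $\delta_tu_t$ is written $\zeta^t_x$. We allow $\zeta=0$, for which the derivative is $0$.

The definition says that some choice of points of $\Gamma_{x,t}$ converges to $(\zeta,\partial^+f(x,\zeta))$. Equivalently,
\begin{equation}\label{eq:graph}
\partial^+f(x,\zeta)=y\quad\Longleftrightarrow\quad
\begin{array}{l}
\text{each neighborhood of $(\zeta,y)$ meets $\Gamma_{x,t}$}\\
\text{for all sufficiently small $t$.}
\end{array}
\end{equation}
If $(u_t)$ approximates $\zeta$ and $a>0$, then $(\delta_au_{at})$ approximates $\delta_a\zeta$, and $f_{x,t}(\delta_au_{at})=\delta_af_{x,at}(u_{at})$. Therefore
\begin{equation}\label{eq:hom}
\partial^+f(x,\delta_a\zeta)=\delta_a\partial^+f(x,\zeta)
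\end{equation}
whenever the right side exists.

\begin{Def}
A \emph{homogeneous homomorphism} is a group homomorphism $T\colon\G\to\M$ which commutes with dilations. For measurable $A$, the map $f$ is \emph{differentiable} at $x\in A\cap D(A)$ if for some such $T$,
\begin{equation}\label{eq:diff}
\rho\big(f(x)^{-1}f(xz),Tz\big)=o(d(z))\qquad\text{as $z\to0$ with $xz\in A$.}
\end{equation}
\end{Def}

By \eqref{eq:span}, a homogeneous homomorphism satisfies $\|Tu\|\le\sum_i\|Tv_i\|$ on $B(0,1)$, so it is Lipschitz.

\subsection{Porosity}

\begin{Def}
A set $E\subset\G$ is \emph{porous at $x$ with constant $\Lambda>0$} if there are points $x_j\to x$, $x_j\ne x$, such that the balls $B(x_j,\Lambda d(x,x_j))$ miss $E$. It is \emph{porous} if this holds at all its points with one constant. Countable unions of porous sets are called \emph{$\sigma$-porous}.
\end{Def}

For $E\subset\G$, let $E^*$ be the set of points of $E$ at which some direction cannot be approximated in $E$.

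\begin{Lem}\label{lem:por}
Every set $E\subset\G$ is porous at each point of $E^*$, and $E^*$ is $\sigma$-porous.
\end{Lem}

\begin{proof}
A direction $\zeta$ can be approximated in $E$ at $x$ exactly when $\dist(x\delta_t\zeta,E)=o(t)$. So for $x\in E^*$ there are $\zeta\ne0$, $c>0$ and $t_j\downarrow0$ such that the balls $B(x\delta_{t_j}\zeta,ct_j)$ miss $E$. Since $d(x,x\delta_{t_j}\zeta)=t_jd(\zeta)$, the set $E$ is porous at $x$ with constant $1/k$ for some integer $k\ge1$. The points of $E^*$ with a given $k$ form a porous set, since balls which miss $E$ miss all its subsets.
\end{proof}

If $E$ is porous at $x$, the balls in the definition miss $\overline E$ and fill a fixed proportion of $B(x,(1+\Lambda)d(x,x_j))$, so $x\notin D(\overline E)$. This has two consequences, used from Section~\ref{sec:diff} on. A porous set $E$ lies in $\overline E\setminus D(\overline E)$, so $\sigma$-porous sets are null. Also, by the lemma, every direction can be approximated in a measurable set $A$ at every point of $A\cap D(A)$.

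\section{Directional derivatives multiply outside a $\sigma$-porous set}\label{sec:main}

We regard $\G\times\M$ as a topological group with the componentwise product and the maximum distance. If $x$ and $x'=x\delta_tu$ belong to $A$, then cancelling $f(x')$ gives
\[
f_{x,t}(u)\,f_{x',t}(u')=f_{x,t}(uu')\qquad\text{for }u'\in A_{x',t}=u^{-1}A_{x,t}.
\]
In terms of graphs,
\begin{equation}\label{eq:shift}
\big(u,f_{x,t}(u)\big)\,\Gamma_{x\delta_tu,\,t}=\Gamma_{x,t}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The union $S$ of all the graphs $\Gamma_{x,t}$ is separable, since it is the image of $A\times A\times(0,\infty)$ under the continuous map
\[
(x,x',t)\mapsto\big(\delta_{1/t}(x^{-1}x'),\ \delta_{1/t}(f(x)^{-1}f(x'))\big).
\]
Let $\cU$ consist of the open balls of $\G\times\M$ with rational radii and centers in a fixed countable dense subset of $S$. It contains a neighborhood base at each point of $\overline S$. For $U\in\cU$ and integers $n\ge1$, define
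\[
E(U,n)=\{x\in A:\Gamma_{x,t}\text{ meets $U$ for all }0<t<1/n\},
\qquad P=\bigcup_{U,n}E(U,n)^*.
\]
The set $P$ is $\sigma$-porous by Lemma~\ref{lem:por}.

By \eqref{eq:hom} it suffices to treat $a=b=1$. Let $x\in A\setminus P$ and suppose that
\[
p=\big(\zeta,\partial^+f(x,\zeta)\big)\quad\text{and}\quad q=\big(\eta,\partial^+f(x,\eta)\big)
\]
are defined. By \eqref{eq:graph}, we must show that any neighborhood $W$ of $pq$ meets $\Gamma_{x,t}$ for all small $t$.

Since $q\in\overline S$ and multiplication is continuous, there are neighborhoods $O$ of $p$ and $U\in\cU$ of $q$ with $OU\subset W$. By \eqref{eq:graph} applied to $q$, we have $x\in E(U,n)$ for some $n$. As $x\notin E(U,n)^*$, there are $u_t\to\zeta$ with $x\delta_tu_t\in E(U,n)$. The points $p_t=(u_t,f_{x,t}(u_t))$ tend to $p$, so they lie in $O$ for small $t$. For $t<1/n$, the definition of $E(U,n)$ provides a point $q_t\in\Gamma_{x\delta_tu_t,\,t}\cap U$. By \eqref{eq:shift}, we conclude that $p_tq_t\in\Gamma_{x,t}\cap W$ for all small $t$.
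\end{proof}

\begin{Rem}
Of the two groups, the proof uses only that the products are continuous, that the dilations act continuously by automorphisms, that the distances are homogeneous, and that $\G$ is separable. Hence Theorem~\ref{thm:main} holds for any two metric scalable groups in the sense of \cite{LLM18}, provided the first is separable.
\end{Rem}

\section{Passing to differentiability}\label{sec:diff}

In the rest of the paper $A$ is measurable.

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Every direction can be approximated in $A$ at $x$. For any homogeneous homomorphism $T$ and any $u\in A_{x,t}$,
\begin{equation}\label{eq:scale}
\rho\big(f_{x,t}(u),Tu\big)=\frac1t\,\rho\big(f(x)^{-1}f(x\delta_tu),T\delta_tu\big).
\end{equation}
Suppose that \eqref{eq:diff} holds and that $(u_t)$ approximates $\zeta$. Since $d(\delta_tu_t)=O(t)$, the right side of \eqref{eq:scale} tends to $0$ along $u=u_t$. As $Tu_t\to T\zeta$, we get $\partial^+f(x,\zeta)=T\zeta$.

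Conversely, suppose that $T=\partial^+f(x,\cdot)$ is a homogeneous homomorphism. Let $z_j\to0$ with $z_j\ne0$ and $xz_j\in A$. Write $z_j=\delta_{t_j}\zeta_j$ with $t_j=d(z_j)$. By compactness of the unit sphere we can pass to a subsequence with $\zeta_j\to\zeta$. If $(u_t)$ approximates $\zeta$, then
\[
\rho\big(f_{x,t_j}(\zeta_j),T\zeta_j\big)\le
L\,d(\zeta_j,u_{t_j})+\rho\big(f_{x,t_j}(u_{t_j}),T\zeta\big)+\rho(T\zeta,T\zeta_j)\to0.
\]
By \eqref{eq:scale}, every such sequence $(z_j)$ has a subsequence along which \eqref{eq:diff} holds. This proves \eqref{eq:diff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Take $P$ from Theorem~\ref{thm:main} and $v_1,\dots,v_N$ from \eqref{eq:span}. Almost every $x\in A$ lies in $D(A)\setminus P$ and, by Proposition~\ref{pro:hor} below, admits all the derivatives $\partial^+f(x,v_i)$. At such a point, the directions in which $f$ has a derivative include $0,v_1,\dots,v_N$ and are closed under products and dilations. By \eqref{eq:span} they exhaust $\G$. Theorem~\ref{thm:main} then says that $\partial^+f(x,\cdot)$ is a homogeneous homomorphism, and Theorem~\ref{thm:point} applies.
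\end{proof}

\section{Appendix}\label{sec:app}

The projection $\pi_1$ is a homomorphism from $\M$ onto the Banach space $H_1$, which we view as a group of step one, and $|\pi_1y|\le\|y\|$. Thus $g=\pi_1\circ f$ is $L$-Lipschitz and $g_{x,t}=\pi_1\circ f_{x,t}$.

\subsection{Reduction to the first layer}

The next lemma uses the telescoping sum from the classical proof of the Lie product formula.

\begin{Lem}\label{lem:first}
Let $x\in A$ and $v\in V_1$. If $w=\partial^+g(x,v)$ exists, then $\partial^+f(x,v)$ exists and equals $w$.
\end{Lem}

\begin{proof}
Let $(u_t)$ approximate $v$ in $A$ at $x$, and fix an integer $n\ge1$. Put $u^0_t=0$ and $u^k_t=\delta_{k/n}u_{kt/n}$ for $1\le k\le n$, so that $(u_t^k)$ approximates $(k/n)v$. Suppressing $t$, write
\[
y_k=f_{x,t}(u^k_t),\qquad h_k=y_{k-1}^{-1}y_k.
\]
As $t\downarrow0$, we have $\pi_1h_k\to w/n$ by \eqref{eq:hom} applied to $g$, and $d(u^{k-1}_t,u^k_t)\to d(v)/n$ because $v\in V_1$. Let $R=Ld(v)+1$. For small $t$ and $1\le k\le n$ it follows that $\|h_k\|\le R/n$, hence $\|y_k\|\le R$, and
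\[
\Big|h_k-\frac wn\Big|\le\frac1{n^2}+\sum_{i=2}^\nu\Big(\frac{R}{\sigma_in}\Big)^i\le\frac C{n^2},
\]
with $C$ independent of $n$ and $t$.

The product of three factors is a continuous polynomial. So it is $K$-Lipschitz for $|\cdot|$ in each factor, for some $K$, when all factors lie in the bounded set $\{y:\|y\|\le R+|w|\}$. Put $w_k=(1-k/n)w$. Since $[w,w]=0$, we have $w_{k-1}=(w/n)\,w_k$. Therefore, for small $t$,
\begin{align*}
|f_{x,t}(u_t)-w|&=|y_nw_n-y_0w_0|\\
&\le\sum_{k=1}^n\big|y_{k-1}\,h_k\,w_k-y_{k-1}\,(w/n)\,w_k\big|\le\frac{KC}n.
\end{align*}
As $n$ is arbitrary, $f_{x,t}(u_t)\to w$.
\end{proof}

\subsection{Existence of horizontal derivatives}

The \emph{Radon--Nikodym property} of $H_1$ means that Lipschitz curves $\R\to H_1$ are differentiable almost everywhere. The following statement is contained in \cite[Theorem 2.16]{MPS20}. With Lemma~\ref{lem:first} in hand it becomes the usual application of Fubini's theorem.

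\begin{Pro}\label{pro:hor}
If $H_1$ has the Radon--Nikodym property and $v\in V_1$, then $\partial^+f(x,v)$ exists for almost every $x\in A$.
\end{Pro}

\begin{proof}
Let $Z$ be the set of $x\in A\cap D(A)$ at which $\partial^+g(x,v)$ does not exist. By Lemma~\ref{lem:first} it suffices to show that $Z$ is null.

We first check that $Z$ is measurable. For $x\in A$ let
\[
\omega_n(x)=\diam\Big\{\frac{g(x')-g(x)}t:\ x'\in A,\ 0<t<\frac1n,\ d(x\delta_tv,x')<\frac tn\Big\},
\]
where $\diam\emptyset=0$. For fixed $x'$ and $t$, the last condition is open in $x$ and the quotient is continuous in $x$. Hence $\omega_n$ is lower semicontinuous on $A$. The quotients in question are the values $g_{x,t}(u)$ with $t<1/n$ and $d(u,v)<1/n$. Since the maps $g_{x,t}$ are $L$-Lipschitz, the Cauchy criterion in $H_1$ gives
\[
Z=\{x\in A\cap D(A):\inf_n\omega_n(x)>0\},
\]
which is measurable.

Now fix $z\in\G$, and let $\ell(s)=z\,(sv)$ for $s\in\R$ and $I=\ell^{-1}(A)$. The map $g\circ\ell$ is Lipschitz on $I$. Extend it to a Lipschitz curve $\gamma\colon\R\to H_1$: by continuity to $\overline I$, affinely on the bounded gaps, and by constants on the unbounded ones. Almost every $s\in I$ is a density point of $\overline I$ at which $\gamma$ is differentiable. For such $s$ we have $\dist(s+t,I)=o(t)$, so there are $a_t\to1$ with $s+ta_t\in I$. Then $(a_tv)$ approximates $v$ in $A$ at $\ell(s)$, and
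\[
g_{\ell(s),t}(a_tv)=\frac{\gamma(s+ta_t)-\gamma(s)}t\to\gamma'(s).
\]
Thus $\ell^{-1}(Z)$ is null for every $z$. For compact $F\subset Z$, right invariance of $\mu$ and Fubini's theorem give
\[
\mu(F)=\int_0^1\!\int_\G\mathbf 1_F\big(z\,(sv)\big)\,d\mu(z)\,ds
=\int_\G\int_0^1\mathbf 1_F\big(z\,(sv)\big)\,ds\,d\mu(z)=0.
\]
By inner regularity, $\mu(Z)=0$.
\end{proof}

\end{document}
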